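\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{claim}{Claim}

\def\cc{\mathcal{C}}
\def\co{\mathcal{O}}
\def\cs{\mathcal{S}}
\def\cg{\mathcal{G}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lom}{\widehat{\omega}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the Number of Attractors]{On the Number of Attractors for One-Dimensional Maps with Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a piecewise $C^3$ interval map with negative Schwarzian derivative and $m$ exceptional points has at most $2^m+m+1$ primitive attractors, and that this number is attained for every $m$. This is the optimal form of the finiteness theorem of Brand\~ao, Palis and Pinheiro, whose bound is of order $4^m$. For continuous maps the maximum is $m+2$, whereas discontinuous maps can have exponentially many attractors even when they are non-flat.
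\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The long-term behavior of most orbits of a dynamical system is described by its attractors. Palis \cite{Pa} conjectured that a dense set of systems have only finitely many of them, with basins covering almost every point. Once finiteness is known for a class of systems, it is natural to ask how many attractors can coexist.

For smooth maps of the interval, the answer is linear in the number of critical points. Under negative Schwarzian derivative, Singer \cite{Si} proved this for periodic attractors, and Blokh and Lyubich \cite{BL89,BL91} for the others, assuming non-flat critical points. Lyubich \cite{Ly} and van Strien and Vargas \cite{vSV} treated the non-periodic attractors of general smooth non-flat maps.

Maps with discontinuities, such as the return maps of Lorenz and Cherry flows, may have wandering intervals, and the smooth theory does not apply to them. St.~Pierre \cite{StP} studied contracting Lorenz maps. Brand\~ao, Palis and Pinheiro \cite{BPP} then proved finiteness for every piecewise $C^3$ map with negative Schwarzian derivative. After a normalization at the endpoints, their bound for a map with $m$ exceptional points is $4^m+m-1$. It comes from counting all subsets of the $2m$ one-sided exceptional points. The same count appears in their later work on non-flat piecewise $C^2$ maps \cite{BPP2}, and in Pinheiro's bound $4^m+m$ for non-periodic topological attractors \cite{Pi}. We know of no better general bound, and of no earlier examples with more than linearly many attractors. Here we find the exact maximum.

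\subsection{Statement of the main results}

Let $\cs_m$ be the class of $C^3$ local diffeomorphisms $f:[0,1]\setminus\cc_f\to[0,1]$ such that
$$Sf=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2<0,$$
where the \emph{exceptional set} $\cc_f\subset(0,1)$ has $m$ points. Nothing is assumed at these points. This is the class studied in \cite{BPP}.

Write $\omega_f(x)$ for the limit set of the orbit of $x$. Following Blokh and Lyubich, we call $A$ a \emph{primitive attractor} if $\{x\,;\,\omega_f(x)=A\}$ has positive Lebesgue measure. Such a set is an attractor in the sense of Milnor \cite{Mi}, and these are the attractors counted in \cite{BPP}.

\begin{maintheorem}\label{A}
Every $f\in\cs_m$ has at most $2^m+m+1$ primitive attractors, and $\omega_f(x)$ is one of them for Lebesgue almost every $x$. For every $m\ge0$, some map in $\cs_m$ has exactly $2^m+m+1$ primitive attractors.
\end{maintheorem}

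The exponential growth requires discontinuities. Flat or asymmetric critical points alone do not produce it.

\begin{maintheorem}\label{B}
If $f\in\cs_m$ extends continuously to $[0,1]$, then it has at most $m+2$ primitive attractors. This number is attained for every $m\ge0$.
\end{maintheorem}

The extremal maps built for Theorem~\ref{A} are very degenerate at their exceptional points. Up to a constant factor, however, the same growth occurs among non-flat maps.

\begin{maintheorem}\label{C}
For every $m\ge3$ there is $f\in\cs_m$ with at least $2^{m-2}$ primitive attractors, all of whose branches are $C^\infty$ up to their endpoints. The derivative vanishes only on the right side of one exceptional point $c$, where $f(x)=v+b(x-c)^\ell$ for an integer $\ell$. If $m\ge4$, some of these attractors contain no dense orbit.
\end{maintheorem}

The last assertion gives a negative answer to the question, recalled in \cite{Pi}, of whether attractors of non-flat maps with discontinuities are transitive.

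\subsection{An outline of the paper}

Section~\ref{Sprel} contains notation and basic lemmas. The dichotomy of Lemma~\ref{Ldich} is classical for continuous maps \cite{BL91,Ke,Ma,BM}.

In Section~\ref{Steth} we follow the endpoints of the images of intervals of monotonicity, as in Hofbauer's diagram \cite{Ho}, and use a variant of the shadows of \cite{BPP}. Tracing these endpoints backwards in time, we show that a typical infinite limit set with empty interior is either the closure of one shadow orbit, or is determined by the exceptional points approached \emph{from both sides}. This replaces $4^m$ by $2^m$. In Section~\ref{Supper} a closest return argument, in the spirit of \cite{Gu,BL91}, gives the exact linear term. Theorem~\ref{B} is also proved there.

Section~\ref{Ssharp} constructs the extremal maps. It borrows two general ideas: degenerate critical points can create wandering intervals \cite{Ha}, and a wild attractor can be detected by the drift of an induced Markov map \cite{BKNS}. Theorem~\ref{C} is proved in Section~\ref{Snonflat}.

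\section{Notation and preliminary facts}\label{Sprel}

Fix $f\in\cs_m$, and write $\cc=\cc_f$, $\omega=\omega_f$ and $x_n=f^n(x)$. We disregard the initial points $0$, $1$ and the countably many whose orbit meets $\cc$. Images and preimages of null sets are null.

We use two standard properties of a diffeomorphism $G:T\to D$ between intervals with $SG<0$, such as a branch of an iterate of $f$; see \cite{MvS}. The \emph{minimum principle} states that $|G'(y)|>\min\{|G'(u)|,|G'(v)|\}$ for $u<y<v$. An interval $I\subset D$ is \emph{$\eps$-well inside} $D$ if both components of $D\setminus I$ have length at least $\eps|I|$. \emph{Koebe's Lemma} states that, in this case, $|G'(u)/G'(v)|\le K(\eps)$ for all $u,v\in G^{-1}(I)$.

A \emph{lateral point} $\xi$ is a symbol $p_+$ with $0\le p<1$, or $p_-$ with $0<p\le1$. Its base point is $\pi(\xi)=p$, and its neighborhoods are the intervals $(p,p+\eps)$, respectively $(p-\eps,p)$. We say that $\xi$ lies in an open set if that set contains a neighborhood of $\xi$. The \emph{ends} of $(a,b)$ are $a_+$ and $b_-$. The map $f$ sends small neighborhoods of $\xi$ onto neighborhoods of a lateral point $f(\xi)$. Put
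$$\Gamma=\{0_+,1_-\}\cup\{c_-,c_+\,;\,c\in\cc\}.$$

Let $\co^+(\xi)=\{\pi(f^k(\xi))\,;\,k\ge0\}$, and let $\omega(\xi)$ be the limit set of this sequence. Let $P(\xi)$ be the set of lateral points each of whose neighborhoods contains some $f^k(\xi)$, $k\ge0$. Then $\pi(P(\xi))=\overline{\co^+(\xi)}$, and $\zeta\in P(\xi)$ implies $P(\zeta)\subset P(\xi)$. A lateral point outside $P(\xi)$ has a neighborhood containing no point of $P(\xi)$.

The \emph{branches} are the components of $(0,1)\setminus\cc$. The \emph{itinerary} of a point or lateral point $x$ is the sequence of branches it visits. For $n\ge1$, the points sharing its first $n$ symbols form an open interval $T_n(x)$, on which $f^n$ is a diffeomorphism. Each end of $T_n(x)$ is mapped into $\Gamma$ by some $f^j$, $0\le j<n$. For a point $x$ set
$$D_n(x)=f^n(T_n(x)),\qquad r_n(x)=\dist(x_n,\partial D_n(x)).$$
A \emph{homterval} is an open interval all of whose iterates avoid $\cc$. Its points share one itinerary.

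Call $x$ \emph{aperiodic} if its itinerary is not eventually periodic. For such $x$, let $\lom(x)$ be the set of lateral points each of whose neighborhoods is visited infinitely often by its orbit. Then $\pi(\lom(x))=\omega(x)$, and $\xi\in\lom(x)$ implies $P(\xi)\subset\lom(x)$.

\begin{Lemma}\label{Laper}
Let $x$ be aperiodic.
\begin{enumerate}
\item The orbit of $x$ meets the closure of a homterval at most once. In particular, no point of $\lom(x)$ lies in a homterval.
\item If $\xi\in\lom(x)$ and $\omega(x)=\overline{\co^+(\xi)}$, then the itinerary of $\xi$ is not eventually periodic.
\end{enumerate}
\end{Lemma}
\begin{proof}
Two visits would give two iterates of $x$ with the same itinerary. This proves (1).

Suppose that (2) fails. If the orbit of $\xi$ were infinite, three of its points with distinct base points would share an itinerary. The middle one would lie in a homterval, contrary to (1). So $\lom(x)$ is finite. Choose disjoint neighborhoods $U_\zeta$ of its points, each inside a branch, such that $f(U_\zeta)$ meets none of them except $U_{f(\zeta)}$. The orbit of $x$ eventually stays in their union. It then follows the eventually periodic itinerary of some $\zeta$, a contradiction.
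\end{proof}

The next lemma is Singer's theorem \cite{Si} in our setting.

\begin{Lemma}\label{Lsinger}
For all but countably many $x$ with eventually periodic itinerary, $\omega(x)$ is finite and equals $\omega(\gamma)$ for some $\gamma\in\Gamma$ that lies in a homterval and has eventually periodic itinerary.
\end{Lemma}
\begin{proof}
Passing to an iterate, assume that the itinerary of $x$ has a period $q$ for which $G=f^q$ is increasing on $T=T_q(x)$. By the minimum principle $G$ has at most three fixed points in $T$, and we discard them. Then $G^n(x)$ converges strictly monotonically to some $z\in\overline T$.

If $z\in\partial T$, the end of $T$ at $z$ is fixed by $G$, and the interval between $z$ and $x$ is mapped into itself. If $z\in T$, then $G'(z)\le1$, so $G'<1$ on one component of $T\setminus\{z\}$. That component is mapped into itself and converges to $z$, together with its ends. In both cases an end of $T$ lies in a homterval and has the same itinerary and limit set as $x$. Some iterate of this end belongs to $\Gamma$.
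\end{proof}

Call $x$ a \emph{cylinder density point} of a Borel set $E$ if $\leb(M_n\setminus E)/|M_n|\to0$ for all intervals $M_n\subset T_n(x)$ with $x\in\overline{M_n}$. Suppose that this holds, that $n_j\to\infty$, and that $I_j$ is $\eps$-well inside $D_{n_j}(x)$ with $x_{n_j}\in\overline{I_j}$. Then Koebe's Lemma gives
\begin{equation}\label{Etrans}
\leb\big(I_j\setminus f^{n_j}(E)\big)/|I_j|\to0 .
\end{equation}

With countably many exceptions, an aperiodic $x$ falls into one of two cases. Either $\bigcap_nT_n(x)=\{x\}$, and then $x$ is a cylinder density point of every set of which it is a Lebesgue density point. Or $x$ belongs to the interior $H$ of $\bigcap_nT_n(x)$, and then it is a cylinder density point of $H$. In the second case the intervals $f^n(H)$ are pairwise disjoint, so their lengths tend to zero and $\lom$ is constant on $H$. Consequently:

\begin{Lemma}\label{Lcyl}
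Almost every aperiodic $x$ is a cylinder density point of each of the forward invariant sets $\{y\text{ aperiodic}\,;\,\gamma\in\lom(y)\}$ and $\{y\text{ aperiodic}\,;\,\gamma\notin\lom(y)\}$, $\gamma\in\Gamma$, to which it belongs.
\end{Lemma}

Call $c\in\cc$ \emph{full} if there are an open interval $U\ni c$ and a set $B_c\supset U$ with $\omega(y)=B_c$ for almost every $y\in U$. The set $B_c$ is determined by $c$. An orbit accumulating on $c$ enters $U$, so for almost every $x$,
\begin{equation}\label{Efull}
c\text{ is full and }c\in\omega(x)\implies\omega(x)=B_c .
\end{equation}

\begin{Lemma}\label{Ldich}
For almost every aperiodic $x$, either $r_n(x)\to0$ or $\omega(x)=B_c$ for some full $c$.
\end{Lemma}
\begin{proof}
Suppose that $r_{n_j}(x)\ge3\delta>0$ and $x_{n_j}\to z$. For large $j$, the interval $I=(z-\delta,z+\delta)$ contains $x_{n_j}$ and is $\frac12$-well inside $D_{n_j}(x)$. The second case above is impossible, by \eqref{Etrans} and $|f^n(H)|\to0$. So we may assume that $x$ is a cylinder density point of each of the countably many sets
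$$\{y\,;\,\omega(y)\cap R\ne\emptyset\},\qquad\{y\,;\,y_n\notin R\text{ for all }n\ge N\}$$
that contains it, where $R$ is an open interval with rational endpoints.

Apply \eqref{Etrans} with $I_j=I$. If $R$ meets $\omega(x)$, then it meets $\omega(y)$ for almost every $y\in I$. If $\overline R$ misses $\omega(x)$, then the whole orbit of almost every $y\in I$ misses $R$, and in particular $I\cap R=\emptyset$. Hence $\omega(y)=\omega(x)\supset I$ for almost every $y\in I$. By Lemma~\ref{Laper}, $I$ is not a homterval. So some iterate maps it diffeomorphically onto an interval $U$ containing a point $c\in\cc$. This point is full and $B_c=\omega(x)$.
\end{proof}

\section{Tethers and the limit set of a typical point}\label{Steth}

Let $\gamma=c_+\in\Gamma$; the definitions for $c_-$ are symmetric. Write $T_k(\gamma)=(c,t_k)$ and $t=\lim t_k$. The interval $H_\gamma=(c,t)$ is empty or a homterval. Call $\gamma$ \emph{active} if $t_k>t$ for all $k$, and in that case define its \emph{shadow} by $\gamma^*=t_+$. The shadow has the same itinerary as $\gamma$. If $\gamma$ lies in no homterval, then it is active and $\gamma^*=\gamma$. For aperiodic $x$ put
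$$\Gamma(x)=\{\gamma\text{ active}\,;\,\gamma^*\in\lom(x)\},\qquad S(x)=\{c\in\cc\,;\,c_-,c_+\in\lom(x)\}.$$
If $c\in S(x)$, then $c_-$ and $c_+$ are their own shadows, by Lemma~\ref{Laper}.

A \emph{tether} of $x$ at time $n$ is a component $W$ of $D_n(x)\setminus\{x_n\}$. For each tether we can choose an \emph{origin} $\gamma\in\Gamma$ and an \emph{age} $1\le k\le n$ such that $x_{n-k}\in T_k(\gamma)$ and $f^k$ maps the interval between $\gamma$ and $x_{n-k}$ onto $W$.

Call $x$ \emph{tethered} if it is aperiodic, $r_n(x)\to0$, and its orbit avoids all the sets $\overline{H_\gamma}$. By Lemmas~\ref{Laper} and~\ref{Ldich}, almost every aperiodic point either has a tethered iterate or has some $B_c$ as its limit set.

\begin{Lemma}\label{Lshort}
Let $x$ be tethered and $\eps>0$. Every sufficiently short tether $W$, with time $n$, origin $\gamma$ and age $k$, satisfies
$$\gamma\in\Gamma(x),\qquad|x_{n-k}-\pi(\gamma^*)|<\eps,\qquad f^k(\gamma^*)\text{ lies in }W.$$
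\end{Lemma}
\begin{proof}
It suffices to consider a sequence of tethers whose lengths tend to zero, with a common origin, say $\gamma=c_+$, and with ages that are constant or tend to infinity. Since the orbit avoids $\overline{H_\gamma}$, we have $c\le t<x_{n-k}<t_k$. If $k\to\infty$, then $\gamma$ is active and $x_{n-k}\to t$. If $k$ is constant, then $x_{n-k}\to c$, so $t=c$ and again $\gamma$ is active. In both cases $t_+\in\lom(x)$, and the three assertions follow.
\end{proof}

Since $r_n(x)\to0$, we recover for tethered $x$ the description given in \cite{BPP}:
\begin{equation}\label{Eunion}
\omega(x)=\bigcup_{\gamma\in\Gamma(x)}\overline{\co^+(\gamma^*)} .
\end{equation}
The next lemma restricts the unions that can occur.

\begin{Lemma}[Backward chain]\label{Lchain}
Let $x$ be tethered and $\emptyset\ne\Xi\subset\Gamma(x)$. Suppose that the sets
$$Z=\{\pi(\gamma^*)\,;\,\gamma\in\Xi\}\quad\text{and}\quad Z'=\bigcup_{\eta\in\Gamma(x)\setminus\Xi}\overline{\co^+(\eta^*)}$$
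are disjoint. Then $P:=\bigcup_{\gamma\in\Xi}P(\gamma^*)$ contains $\eta^*$ for every $\eta\in\Gamma(x)$.
\end{Lemma}
\begin{proof}
Take $0<2\eps<\dist(Z,Z')$. Let $W_n$ be the shorter tether at time $n$, with origin $\gamma_n$ and age $k_n$. There is $n_0$ such that, for $n\ge n_0$, we have $|W_n|<\eps$ and Lemma~\ref{Lshort} applies to $W_n$.

If $n\ge n_0$ and $\dist(x_n,Z)<\eps$, then $\overline{W_n}$ misses $Z'$. So $\gamma_n\in\Xi$, and therefore $\dist(x_{n-k_n},Z)<\eps$. There are arbitrarily large $n$ with $\dist(x_n,Z)<\eps$. Starting from them and iterating $n\mapsto n-k_n$, we find for every $j\ge n_0$ a time $n=n(j)$ with
$$n-k_n\le j<n\quad\text{and}\quad\gamma_n\in\Xi.$$
Let $L_j$ be the image under $f^{j-n+k_n}$ of the interval between $\gamma_n^*$ and $x_{n-k_n}$. It lies in one branch, it joins $x_j$ to an end belonging to $P$, and $f^{n-j}$ maps it diffeomorphically into $W_n$.

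Let $\eta\in\Gamma(x)$, say $\eta=c_+$ and $\eta^*=t_+$, and suppose that $\eta^*\notin P$. Then some interval $(t,u)$ contains no point of $P$. Neither does $H_\eta=(c,t)$, because $P\subset\lom(x)$. Take $j\to\infty$ with $x_j\searrow t$. The branch containing $L_j$ begins at $c$, so $L_j\supset(x_j,u)$.

Thus, for each $t'\in(t,u)$, the maps $f^{n(j)-j}$ send $(t',u)$ diffeomorphically onto intervals whose lengths tend to zero. This forces $n(j)-j\to\infty$, so $(t',u)$ is a homterval. Then so is $(t,u)$, which contradicts $t_+\in\lom(x)$.
\end{proof}

For active $\gamma$, let $[\gamma]$ be the set of active $\eta$ with $P(\eta^*)=P(\gamma^*)$. For $S\subset\cc$ put
$$P_S=\bigcup_{c\in S}P(c_-)\cup P(c_+),\qquad A_S=\pi(P_S).$$

\begin{Theorem}\label{Tstruct}
Every tethered point $x$ is of one of the following kinds.
\begin{enumerate}
\item \emph{Two-sided:} $\eta^*\in P_{S(x)}$ for all $\eta\in\Gamma(x)$. Then $S(x)\ne\emptyset$ and $\omega(x)=A_{S(x)}$.
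\item \emph{One-sided:} there is $\gamma\in\Gamma(x)$ such that $\eta^*\in P(\gamma^*)$ for all $\eta\in\Gamma(x)$, and for each $\eta\in[\gamma]$ the only point of $\lom(x)$ based at $\pi(\eta^*)$ is $\eta^*$. Then $\omega(x)=\overline{\co^+(\gamma^*)}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Suppose that $x$ is not two-sided. Among the $\gamma\in\Gamma(x)$ with $\gamma^*\notin P_{S(x)}$, choose one with $P(\gamma^*)$ maximal under inclusion. Note that $[\gamma]\subset\Gamma(x)$.

Let $\eta\in[\gamma]$, and suppose that the lateral point opposite to $\eta^*$ belongs to $\lom(x)$. It cannot lie in the homterval $H_\eta$, so $\eta^*=\eta$. Then $\pi(\eta)\in S(x)$ and $\gamma^*\in P(\eta)\subset P_{S(x)}$, a contradiction.

If $\zeta\in\Gamma(x)\setminus[\gamma]$ and $\eta\in[\gamma]$, then $P(\zeta^*)$ does not contain $\eta^*$, by maximality. It does not contain the opposite point either, since $P(\zeta^*)\subset\lom(x)$. So Lemma~\ref{Lchain} applies to $\Xi=[\gamma]$, and $x$ is one-sided. Both formulas for $\omega(x)$ follow from \eqref{Eunion}.
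\end{proof}

\section{Proof of the upper bound for the number of attractors}\label{Supper}

So far, a point $c\in\cc$ could carry three attractors: one for each side, and $A_{\{c\}}$. The following lemma will exclude this.

\begin{Lemma}\label{Ldens}
Let $x$ be tethered, $c\in\cc$ and $c_+\in\lom(x)$. Suppose that $c_+\notin P(\eta^*)$ for all $\eta\in\Gamma(x)\setminus\{c_+\}$. Let $x$ be a cylinder density point of a forward invariant set $E$. Then
$$\limsup_{\rho\to0}\frac{\leb(E\cap(c,c+\rho))}{\rho}\ge\frac12 .$$
If moreover $c_-\notin\lom(x)$, then this ratio tends to $1$.
\end{Lemma}
\begin{proof}
Choose $\delta>0$ so that Lemma~\ref{Lshort} applies to tethers shorter than $2\delta$, and $(c,c+\delta)$ contains no point of $P(\eta^*)$ for $\eta\in\Gamma(x)\setminus\{c_+\}$. If $c_-\notin\lom(x)$, require also that $(c-\delta,c)$ contain no point of $\lom(x)$, and put $c'=c-\delta$. Otherwise put $c'=c$. Set $u_0=c+\delta$, and let $u_{j+1}=x_{n_{j+1}}$ be the first point of the orbit in $(c,u_j)$. Then $u_j\searrow c$.

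\begin{claim}
$D_{n_{j+1}}(x)\supset(c',u_j)$.
\end{claim}
Otherwise some tether $W$ at time $n=n_{j+1}$ is contained in $(c',u_j)$. Let $\eta$ be its origin and $k$ its age. Since $f^k(\eta^*)$ lies in $W$, the choice of $\delta$ shows that it lies in $(c,u_j)$ and that $\eta=\eta^*=c_+$. Hence $W=f^k((c,x_{n-k}))\subset(c,u_j)$. But $x_{n-k}\ge u_j$, so $(c,x_{n-k})$ is mapped into itself and is a homterval. This contradicts $c_+\in\lom(x)$ and proves the claim.

If $u_j-u_{j+1}\ge u_{j+1}-c$ for infinitely many $j$, apply \eqref{Etrans} to the right half of $(c,u_{j+1})$ for these $j$. Otherwise apply it to the left half of $(u_{j+1},u_j)$ for all large $j$, and sum over $j$. In both cases the intervals are $1$-well inside $D_{n_{j+1}}(x)$, and the first assertion follows.

Now let $c'=c-\delta$, and take any $z_j\in(u_{j+1},u_j]$ and $0<\eps<1$. After its rightmost fraction $\eps$ is removed, $(u_{j+1},z_j)$ is $\eps$-well inside $D_{n_{j+1}}(x)$. By \eqref{Etrans}, the proportion of $E$ in $(u_{j+1},z)$ therefore tends to $1$, uniformly in $z\in(u_{j+1},u_j]$. Summing over $j$ gives the second assertion.
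\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{A}]
Call a point \emph{typical} if its orbit avoids the null sets excluded in Lemmas~\ref{Lsinger}--\ref{Ldich} and in \eqref{Efull}. By these results and Theorem~\ref{Tstruct}, typical points have only finitely many limit sets. So $\omega(x)$ is a primitive attractor for almost every $x$.

For each primitive attractor $A$, choose a typical \emph{witness} $x$ with $\omega(x)=A$ that falls into one of the following four cases, and give $A$ the corresponding label:
\begin{enumerate}
\item[(a)] $\{\gamma\}\subset\Gamma$, if $x$ and $\gamma$ are as in Lemma~\ref{Lsinger};
\item[(b)] $[\gamma]\subset\Gamma$, if $x$ is tethered and one-sided, with $\gamma$ as in Theorem~\ref{Tstruct};
\item[(c)] $\{c\}\subset\cc$, if $c$ is full and $A=B_c$;
\item[(d)] $S(x)\subset\cc$, if $x$ is tethered and two-sided.
\end{enumerate}
Within each case the label determines $A$. The labels in (a) and (b) are pairwise disjoint, since those in (b) are equivalence classes and Lemma~\ref{Laper}(2) separates the two cases. The labels in (c) and (d) are pairwise distinct, by \eqref{Efull}.

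Put $w(\gamma)=1/\#\Xi$ if $\gamma$ belongs to a label $\Xi\subset\Gamma$, and $w(\gamma)=0$ otherwise. Put $w(c)=1$ if $\{c\}$ is a label, and $w(c)=0$ otherwise. Since $\cc$ has $2^m-m-1$ subsets with at least two points, the number of primitive attractors is at most
$$(2^m-m-1)+w(0_+)+w(1_-)+\sum_{c\in\cc}\big(w(c_-)+w(c)+w(c_+)\big).$$
It remains to show that each term of the last sum is at most $2$.

Suppose not. Then $w(c)=1$, both $w(c_\pm)$ are positive, and one of them, say $w(c_+)$, equals $1$. Let $x$ be the witness for the label $\{c\}$, and let $x^\pm$ be the witnesses for the labels containing $c_\pm$. The point $x$ is aperiodic and $c_\pm\in\lom(x)$, so $c_\pm$ lie in no homterval. Hence they are their own shadows, and $x^\pm$ fall into case (b). Thus
$$c_+\in\lom(x^+),\quad c_-\notin\lom(x^+),\qquad c_-\in\lom(x^-),\quad c_+\notin\lom(x^-).$$
By \eqref{Efull} applied to $x^+$, the point $c$ is not full. So $x$ is two-sided, with $S(x)=\{c\}$.

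We check that $x$ and $x^+$ satisfy the hypothesis of Lemma~\ref{Ldens}. Let $\eta\in\Gamma(x)\cup\Gamma(x^+)$ and $c_+\in P(\eta^*)$. By Theorem~\ref{Tstruct}, $\eta^*\in P(c_-)\cup P(c_+)$. If $\eta^*\in P(c_-)$, then $c_+\in P(c_-)\subset\lom(x^-)$, which is false. So $P(\eta^*)=P(c_+)$, and $\eta\in[c_+]=\{c_+\}$.

By Lemmas~\ref{Lcyl} and~\ref{Ldens} applied to $x^+$, the set $\{y\,;\,c_-\notin\lom(y)\}$ has density $1$ on the right of $c$. By the same lemmas applied to $x$, the disjoint set $\{y\,;\,c_-\in\lom(y)\}$ has upper density at least $1/2$ there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By continuity, $\co^+(\xi)$ is now the orbit of $\pi(\xi)$. Let $x$ be tethered. Choose $\gamma\in\Gamma(x)$ with $A=\overline{\co^+(\gamma^*)}$ maximal, and let $\Xi$ consist of the $\eta\in\Gamma(x)$ with $\overline{\co^+(\eta^*)}=A$. Orbit closures are forward invariant, so Lemma~\ref{Lchain} applies and gives $\omega(x)=A$. Limit sets of continuous maps satisfy $f(A)=A$. Hence $\pi(\gamma^*)$ is recurrent and $A=\omega(\pi(\gamma^*))$. By Lemma~\ref{Laper}(2) the iterates of $H_\gamma$ are pairwise disjoint, so their lengths tend to zero and $A=\omega(\pi(\gamma))$.

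Choose witnesses as above. Assign $\pi(\gamma)$ to an attractor whose witness is tethered or as in Lemma~\ref{Lsinger}; the attractor is then $\omega(\pi(\gamma))$. In case (c), assign $c$ to $B_c$. If $c$ is full, then $c_\pm$ lie in no homterval. So any witness of an attractor assigned to $c$ accumulates on $c$, and that attractor is $B_c$ by \eqref{Efull}. We obtain an injection into $\cc\cup\{0,1\}$.

For equality, let $f$ map each branch onto itself by an affine conjugate of $\frac4\pi\arctan x$ on $[-1,1]$. Then every point of $\cc\cup\{0,1\}$ is an attracting fixed point.
\end{proof}

\section{Maps with the largest number of attractors}\label{Ssharp}

For $m\le1$ we have $2^m+m+1=2m+2$. This number is attained by mapping each branch into itself by an affine conjugate of $\frac12\arctan4x$ on $[-1,1]$, which has two attracting fixed points. From now on let $m\ge2$ and $\cc=\{c_1<\dots<c_m\}$.

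\subsubsection*{The initial map}
Let $f$ map each branch onto $(0,1)$ by a function of the form $\alpha+\beta e^{\kappa x}$, whose Schwarzian derivative is $-\kappa^2/2$. Take the first and last branches increasing, with $0$ and $1$ attracting fixed points. Take the second branch decreasing and uniformly expanding. Let $g:[0,1]\to[c_1,c_2]$ be its inverse, $p$ its fixed point and $\mu=g'(p)\in(-1,0)$. The maps $\mu^{-n}(g^n-p)$ converge in $C^1$ to a linearizing map $\Lambda$, with
$$\Lambda\circ g=\mu\Lambda,\qquad\Lambda(p)=0,\qquad\Lambda'(p)=1,\qquad L^{-1}\le\Lambda'\le L$$
for some $L\ge1$.

There are points $y_-'<y_-$ in the first branch and $y_+<y_+'$ in the last one such that $f(y'_\pm)=y_\pm$ and $f(y_\pm)=p$. Fix an open interval $Y\supset[y_-,y_+]$ with $\overline Y\subset(y_-',y_+')$. For $\gamma=c_\pm$, $c\in\cc$, let $V_\gamma$ be the component of $f^{-1}((0,1)\setminus\overline Y)$ in which $\gamma$ lies. These intervals are pairwise disjoint and contained in $Y$. Their closures miss $f^{-1}(Y)$, which contains $g(Y)$, $p$, $y_\pm$ and $y'_\pm$.

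We shall change $f$ only inside the intervals $V_\gamma$, keeping it $C^\infty$ off $\cc$ and in $\cs_m$. Let $F$ be a closed set with $\cc\subset F\subset\bigcup_\gamma\overline{V_\gamma}$. Call $a$ an \emph{$F$-anchor} if the orbit of $f(a)$ reaches $p$ without meeting $F$. Initially, each $V_\gamma$ contains a preimage of $y_-'$ or $y'_+$, which is an anchor for every $F$.

\begin{Lemma}[Bending]\label{Lbend}
Let $V\subset V_\gamma\cap F$ be a neighborhood of $\gamma=c_\pm$, and let $a\in V$ be an $F$-anchor, with $y=f(a)$. Let $M(x)=\alpha+\beta/(a-x)$ with $\beta\ne0$. Let $I$ be a compact interval strictly between $c$ and $a$ with $M(I)\subset\Lambda(Y)$, and let $\eps>0$. Then $f$ can be changed inside $V$ so that some iterate $G=f^n$ is a diffeomorphism on $I$ and
\begin{enumerate}
\item $|\Lambda\circ G-M|<\eps$ and $|f-y|<\eps$ on $I$;
\item $f^j(I)\cap F=\emptyset$ for $0<j<n$.
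\end{enumerate}
\end{Lemma}
\begin{proof}
We first show that, for small $s$ with $s\beta f'(a)>0$, there are modifications $f_s$ such that $(f_s-y)/s\to M$ uniformly on $I$ as $s\to0$. By symmetry, assume that $\gamma=c_+$ and $f'>0$ on $V$. The function
$$b\mapsto f(b)-y-s\alpha-\sqrt{s\beta f'(b)}$$
is negative at $a$, and positive at any given $b>a$ in $V$, once $s$ is small. So it has a zero $b=b_s$ tending to $a$. Put
$$a_s=b+\sqrt{s\beta/f'(b)},\qquad\varphi(x)=y+s\alpha+\frac{s\beta}{a_s-x}.$$
Then $a_s\to a$, $\varphi(b)=f(b)$ and $\varphi'(b)=f'(b)$.

With $h=(f')^{-1/2}$ we have $Sf=-2h''/h$, so $h''>0$. The function $(\varphi')^{-1/2}$ is affine with slope $-(s\beta)^{-1/2}$, which is less than $h'(b)$ for small $s$. Extend $h''$ from the right of $b$ to a smooth positive function whose integral over $[c,b]$ is the difference of these slopes and is almost entirely concentrated near $b$. Integrating twice from $b$ gives a function $\tilde h$ with $\tilde h''>0$, equal to $h$ on the right of $b$, and as close as we wish to $(\varphi')^{-1/2}$ on $[c,b]$. Set $f_s(x)=f(b)-\int_x^b\tilde h^{-2}$ on $(c,b]$, choosing $\tilde h$ so that $|f_s-\varphi|<s^2$ there. For small $s$ this map takes values in $(0,1)$, and it has the required properties.

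Now let $f^q(y)=p$, and let $\Psi=f^q$ near $y$. The orbit of $y$ avoids $F$, so $\Psi$ is unaffected by the change. Take $s=\mu^k/\Psi'(y)$, where $k\to\infty$ with the parity that gives $s$ the right sign. Then
$$\mu^{-k}\Lambda\circ\Psi\circ f_s\to M\quad\text{uniformly on }I.$$
So $\Psi(f_s(I))\subset g^k(Y)$ for large $k$, and $G=g^{-k}\circ\Psi\circ f_s$ satisfies (1). The intermediate iterates are close to the orbit of $y$ or lie in $g(Y)$, which gives (2).
\end{proof}

\subsubsection*{One-sided attractors}

\begin{Proposition}\label{Pone}
Let $c\in\cc$. One can change $f$ inside $V_{c_+}$ so that there are a set $E_c$ of positive measure whose orbits accumulate on $c$, and points $z_k>c$ converging to $c$ whose orbits reach $p$. All these orbits avoid $\overline{V_\eta}$ for every $\eta\ne c_+$.
\end{Proposition}
\begin{proof}
We build an induced map that moves points towards $c$ by jumps with a tail of order $1/u$. The mean jump has a logarithmic factor, which lets orbits approach $c$ without overshooting it.

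Translate so that $c=0$. For $i\ge i_0$, where $i_0$ is large, put
$$\rho_i=2^{-i},\qquad\theta_i=2^{-i^2},\qquad\tau_i=\frac{\rho_i\theta_i}{8L},\qquad\sigma_i=\rho_i\theta_i^3 .$$
We may assume that $\tau_i\theta_i\ge6L\sigma_i$, that $\rho_{i_0}<|y_-|$, and that $\rho_{i_0}$ lies to the left of the initial anchor. Divide $[\rho_i/2,\rho_i]$ into \emph{cells} of length $\sigma_i$, and enumerate all cells from right to left as $Q_k=[a_{k+1},a_k]$, $k\ge0$. On a given cell we drop the index $i$ and write
$$t=(a_k-x)/\sigma,\qquad u(x)=\tau(1-t)/t .$$
The \emph{core} of the cell is $\{\theta\le t\le1-\theta\}$, and its \emph{inner core} is $\{2\theta\le t\le1-2\theta\}$.

\emph{Step 1: construction.} We arrange that for each $k$ an iterate $G_k$ of $f$ is a diffeomorphism on the core of $Q_k$, with
\begin{equation}\label{Emodel}
|\Lambda(G_k(x))-\Lambda(a_k)+u(x)|\le2L\sigma .
\end{equation}
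At each stage we have a neighborhood $V$ of $c_+$ in which changes are still allowed, and an $F$-anchor $a\in V$, where $F=\overline V\cup\bigcup_{\eta\ne c_+}\overline{V_\eta}$. Initially $V=V_{c_+}$. A preliminary use of Lemma~\ref{Lbend}, with $M(a_0)=0$ and $I$ a small interval around $a_0$, gives a point mapped to $p$ by $G$. This is an anchor, as close to $a_0$ as we wish.

Suppose that the anchor $a$ is close to $a_k$, and in particular that $|a-a_k|<\theta\sigma/2$. By the intermediate value theorem there is $z\in(a_{k+1},a)$ such that
$$M(x)=\Lambda(z)-\tau\,\frac{x-a_{k+1}}{a-x}$$
satisfies $M(z)=\Lambda(y_-)$. Since $\Lambda(z)-\Lambda(y_-)\ge\rho/L$, we have $a-z\le2L\tau\sigma/\rho=\theta\sigma/4$. So the core lies in $(a_{k+1},z)$, and $|z-a_k|<\sigma$.

Apply Lemma~\ref{Lbend} with $I$ slightly larger than $[a_{k+1},z]$, and let $G_k=G$. Then \eqref{Emodel} holds if $\eps$ and $|a-a_k|$ are small enough in terms of $Q_k$. For small $\eps$ there are also a point $z_k$ near $z$ with $G_k(z_k)=y_-$, and a point $a'$, as near $a_{k+1}$ as we wish, with $G_k(a')=z_k$. Shrink $V$ to $(0,a_{k+1}+\theta\sigma/2)$. The point $z_k$ is now outside $F$, so $a'$ is an anchor, and the induction continues.

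By item (2) of the lemma, later changes affect neither $G_k$ on the core nor the orbit of $z_k$. The intervals $V$ shrink to $c_+$, so the maps stabilize on compact subsets of the branch and the limit belongs to $\cs_m$.

\emph{Step 2: a Markov map.} On the core we have $6L\sigma\le\tau\theta\le u\le\tau/\theta$. By \eqref{Emodel}, $\Lambda(x)-\Lambda(G_k(x))$ differs from $u(x)$ by at most $3L\sigma$. Hence
\begin{equation}\label{Ejump}
3\sigma\le\frac{u(x)}{2L}\le x-G_k(x)\le2Lu(x)\le\frac\rho4 .
\end{equation}
So the core is mapped into the union of the later cells, which have length at most $\sigma$. Since $|du/dt|\ge\tau$, each of the two parts of the core outside the inner core has an image of length at least $(\tau\theta-4L\sigma)/L\ge2\sigma$.

Write $k\to j$ if the image of the core of $Q_k$ contains the concentric triple $3Q_j$. Define $\cg=G_k$ on $\bigcup_{k\to j}G_k^{-1}(Q_j)$, ignoring endpoints of cells. By the last estimate, the domain of $\cg$ contains all inner cores. Each branch of $\cg^n$ maps onto a cell $Q_j$ and extends, as an iterate of $f$, to a diffeomorphism onto $3Q_j$. Its distortion is therefore at most $K=K(1)$.

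\emph{Step 3: the measure estimate.} Let $\lambda$ be normalized Lebesgue measure on $Q_0$, and let $\nu=\sum_{n\ge0}\cg^n_*\lambda$, each term being taken on the domain of $\cg^n$. An orbit visits each cell at most once, so $\nu$ is finite on each cell. Its density there varies by a factor of at most $K$. Put $N_i=\nu([\rho_i/2,\rho_i])$.

Along one orbit, the jumps $x-\cg(x)$ starting in $[\rho_i/2,\rho_i]$ add up to at most $\rho_i$. Integrating this bound and using \eqref{Ejump}, we get
$$\rho_i\ge\frac{N_i}{K}\,\frac{\tau_i}{2L}\int_{2\theta_i}^{1-2\theta_i}\frac{1-t}{t}\,dt\ge\frac{N_i\tau_i\,i^2}{4KL}.$$
Thus $N_i\theta_i\le32KL^2/i^2$. The $\lambda$-measure of the points that eventually leave the domain of $\cg$ is at most the $\nu$-measure of the complement of the inner cores. This is at most
$$\sum_{i\ge i_0}4K\theta_iN_i\le128K^2L^2\sum_{i\ge i_0}i^{-2},$$
which is less than $1$ for large $i_0$. The remaining points of $Q_0$ form $E_c$. Their $\cg$-orbits converge to $c$, and item (2) of Lemma~\ref{Lbend} shows that their $f$-orbits avoid the sets $\overline{V_\eta}$, $\eta\neq c_+$.
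\end{proof}

Apply Proposition~\ref{Pone} to every $c\in\cc$. By its last assertion these constructions do not interfere with each other, and they survive any change inside the intervals $V_{c_-}$.

\subsubsection*{Two-sided attractors}

\begin{Proposition}\label{Ptwo}
One can further change $f$ inside $\bigcup_cV_{c_-}$ so that, for every non-empty $S\subset\cc$, there is an interval of points $x$ with
$$\{c\in\cc\,;\,\omega(x)\cap V_{c_-}\ne\emptyset\}=S .$$
\end{Proposition}
\begin{proof}
For each $c$ we keep a neighborhood $V^c\subset V_{c_-}$ of $c_-$ in which changes are allowed, and an $F_c$-anchor $a_c\in V^c$, where $F_c=\overline{V^c}\cup\bigcup_{d\ne c}\overline{V_{d_-}}$. Initially $V^c=V_{c_-}$.

\emph{Preparation.} Take $a_c<z<w<c$, and apply Lemma~\ref{Lbend} on a neighborhood of $[z,w]$, with $M(z)=0$ and $M(w)=\Lambda(z)$. We obtain $z'<w'$ with $G(z')=p$ and $G(w')=z'$. Shrink $V^c$ so that its left endpoint lies in $(z',w')$, and take $w'$ as the new $a_c$. The orbit of $f(a_c)$ passes through $z'$. So there is an open interval $U_c\ni f(a_c)$ that an iterate maps into a compact set $N_c\subset V_{c_-}$, without meeting $F_c$ on the way. We shall maintain $f(a_c)\in U_c$.

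Give each non-empty $S\subset\cc$ a cyclic order. Choose pairwise disjoint compact intervals $J_S$, each contained in $(a_c,c)$ for some $c\in S$. We say that $J_S$ \emph{waits} at $c$.

\emph{Serving $c$.} Let $J=J_S$ be the leftmost interval waiting at $c$, and let $d$ be the successor of $c$ in $S$. Choose $\max J<w<w'<c$, with $w'$ to the left of the other intervals waiting at $c$. Apply Lemma~\ref{Lbend} to
$$I=[\min J,w'],\qquad M(x)=\Lambda(d)+\beta\,\frac{x-w}{x-a_c},$$
taking first $\beta>0$ and then $\eps$ small. Then $f(I)\subset U_c$ and $G(w')>d$, while $G(J)$ lies in an arbitrarily small neighborhood of $d_-$. At the $k$-th service we place $G(J)$ within $1/k$ of $d$, to the right of $a_d$ and of all intervals waiting at $d$, and to the right of $w'$ if $d=c$.

Some $a'\in(\max J,w')$ is mapped by $G$ to one of the points to the right of $d$ whose orbit reaches $p$, given by Proposition~\ref{Pone}. So $a'$ is an $F_c$-anchor. Take it as the new $a_c$, shrink $V^c$ so that its left endpoint lies in $(\max J,a')$, and replace $J_S$ by $G(J)$, which now waits at $d$. No later change affects $G|_J$.

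Serve the points of $\cc$ in turn, indefinitely. The intervals waiting at a point are served in order of arrival, so each $J_S$ is served infinitely often. Since $J_{\{c\}}$ returns ever closer to $c$, the intervals $V^c$ shrink to $c_-$. Thus the limit map belongs to $\cs_m$.

Under the limit map, the orbit of a point of the initial $J_S$ never enters $V_{c_-}$ for $c\notin S$. For $c\in S$ it enters $U_c$, and hence $N_c$, infinitely often.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
For the resulting map, almost every limit set is a primitive attractor. Proposition~\ref{Ptwo} gives $2^m-1$ of them, distinguished by the non-empty family of intervals $V_{c_-}$ that they meet. Each $E_c$ gives one that meets none of these intervals and meets $\cc$ exactly in $c$. Together with $\{0\}$ and $\{1\}$, this makes $2^m+m+1$.
\end{proof}

\section{Non-flat maps}\label{Snonflat}

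To prove Theorem~\ref{C}, we replace the contraction provided by Lemma~\ref{Lbend} with passages near a single critical point of high order. Let $m\ge3$, $N=2^{m-2}-1$ and $\ell=4^{N+1}$.

\subsubsection*{A family of maps}
Keep the first two branches of the initial map of Section~\ref{Ssharp}, and call their inverses $g_0$ and $g$. The points $g_0(p)$ and $q_i=g_0g^ig_0(p)$, $2\le i\le m$, are distinct. Choose small disjoint open intervals $U\ni g_0(p)$ and $U_i\ni q_i$ in the first branch.

Put $c_{m+1}=1$. For $i\ge2$, start from an increasing map of $(c_i,c_{i+1})$ onto $(q_i,p)$, equal to $q_2+b(x-c_2)^\ell$ if $i=2$ and of the form $\alpha+\beta e^x$ if $i\ge3$. Add to it $(v_i-q_i)\chi_i$, where $v_i\in U_i$ is a parameter and $\chi_i$ is a fixed smooth function equal to $1$ near $c_i$ and to $0$ near $c_{i+1}$. If the $U_i$ are small, every such map $f$ belongs to $\cs_m$ and has the regularity stated in Theorem~\ref{C}. Moreover, $C_0^{-1}\le f'\le C_0$ to the right of $c_3$, for some constant $C_0$. Below, $\asymp$ means equality up to factors independent of the parameters and of the stage of the construction.

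A \emph{chart} is an inverse branch $\phi$ of an iterate of $f$ defined on all of $(0,1)$. Its \emph{size} is $|\phi'(p)|$. Fix a compact interval in $(0,1)$ containing $\cc$ in its interior. On it, $|\phi'|\asymp|\phi'(p)|$ by Koebe's Lemma. Fix $n_0$ so large that the charts $\phi_*=g_0g^{n_0}$ and $\phi^i=g_0g^i\phi_*$ have images in $U$ and $U_i$, respectively. We use two facts.
\begin{enumerate}
\item[(i)] If $s>0$ is at most the size of $\phi$, then for some $n\ge1$ the chart $\phi\circ g^n$ is increasing and has size $\asymp s$. We call it a \emph{refinement} of $\phi$. Its image is compactly contained in that of $\phi$.
\item[(ii)] There is $C_1$ such that, for $d\in\{c_3,\dots,c_m\}$ and small $s>0$, some chart $\lambda_{d,s}$ has size $\asymp s$ and image in $(d-s,d-s/C_1)$. It does not depend on the parameters.
\end{enumerate}
Fact (i) holds because $g'(p)\in(-1,0)$. For (ii), note that $f(d_-)=p_-$, and follow $g^n\phi_*$, for a suitable even $n$, by the local inverse of $f$ at $d_-$.

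Match the residue classes modulo $N$ with the non-empty sets $S\subset\{c_3,\dots,c_m\}$. Choose a sequence $d_k$ that runs cyclically through $S$ along the class matched with $S$. For $k\ge k_0$, where $k_0$ is large, put
$$\beta_k=e^{-4^k},\qquad\alpha_k=\beta_k/k!,\qquad J_k=[d_k+\alpha_k,d_k+\beta_k].$$
Put also $\delta_k=\beta_{k+N}$ and $t_k=\sqrt{\beta_k}$, so that $t_k^\ell=\delta_k^2$.

\begin{Lemma}\label{Lnonflat}
The parameters can be chosen so that, for every $k\ge k_0$, an iterate of $f$ maps $J_k$ into $J_{k+N}$.
\end{Lemma}
\begin{proof}
At stage $k$ write $d=d_{k+N}$ and $\Delta_k=[d-\delta_k,d+\delta_k]$.

\emph{Choice of $v_2$.} Let $\phi_{k_0}$ be a refinement of $\phi^2$ of size $\asymp\delta_{k_0}$. Given $\phi_k$ of size $\asymp\delta_k$, the chart $\phi_k\circ\lambda_{d,2C_1\delta_k}$ has size $\asymp\delta_k^2$. Let $\phi_{k+1}$ be a refinement of it of size $\asymp\delta_{k+1}=\delta_k^4$. Let $v_2$ be the common point of the nested images.

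We have $\phi_k^{-1}(v_2)\in(d-2C_1\delta_k,d-2\delta_k)$, so $\phi_k-v_2\asymp\delta_k^2=t_k^\ell$ on $\Delta_k$. Therefore
$$\psi_k=c_2+\big((\phi_k-v_2)/b\big)^{1/\ell}$$
is an inverse branch of an iterate of $f$ on $\Delta_k$, with $\psi_k-c_2\asymp t_k$ and $\psi_k'\asymp t_k/\delta_k$. It does not depend on $v_3,\dots,v_m$.

\emph{Choice of $v_i$, $i\ge3$.} Start with $\phi^i$ as the current chart, and go through the indices $k\ge k_0$ with $d_k=c_i$ in increasing order. Take a refinement $\phi$ of the current chart of size $\asymp t_k$, with the implied constants large enough that $\Theta_k=\phi\circ\psi_k$ satisfies
$$C_0\beta_k/\delta_k\le\Theta_k'\le C_2\beta_k/\delta_k\quad\text{on }\Delta_k,$$
for a constant $C_2$. Put $s_k=\delta_k/(2C_0C_2\,k!)$, and take $\Theta_k\circ\lambda_{d,s_k}$ as the new current chart. Its size is $\asymp\alpha_k$. This is much larger than $t_{k+1}=\beta_k^2$, so the process can continue. Let $v_i$ be the common point of the nested images.

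Since $v_i\in\Theta_k((d-s_k,d))$, we have $v_i<\Theta_k(d)<v_i+\alpha_k/(2C_0)$. Hence
\begin{align*}
f(J_k)&\subset[v_i+\alpha_k/C_0,\;v_i+C_0\beta_k]\\
&\subset[\Theta_k(d)+\alpha_k/(2C_0),\;\Theta_k(d)+C_0\beta_k]\subset\Theta_k([d+s_k,d+\delta_k]).
\end{align*}
For large $k_0$ we have $s_k\ge\alpha_{k+N}$. So the iterate $\Theta_k^{-1}\circ f$ maps $J_k$ into $J_{k+N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In the compositions defining $\Theta_k$, the map $g_0$ occurs only within $\phi_*$, within $\phi^2$, and within the outermost factor $\phi^i$, where $c_i=d_k$. So, between $J_k$ and $J_{k+N}$, an orbit meets $U_3\cup\dots\cup U_m$ only in $f(J_k)$, which is within $C_0\beta_k$ of $v_i$.

Let $x\in J_k$, with the class of $k$ matched with $S$. For $i\ge3$, the set $\omega(x)\cap U_i$ is therefore $\{v_i\}$ if $c_i\in S$, and empty otherwise. By Theorem~\ref{A} we obtain $N$ distinct primitive attractors, and $\{0\}$ is one more.

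If $S$ contains two points $c_i$ and $c_j$, then $v_i$ and $v_j$ are isolated in $\omega(x)$, so a dense orbit would contain both. This is impossible, because the same compositions show that the orbits of $v_i$ and $v_j$ avoid $\cc$ and never return to $U_3\cup\dots\cup U_m$.
\end{proof}

\subsubsection*{Further comments}
The non-periodic attractors just constructed have isolated points. They show that the assertion that such attractors of non-flat maps are always Cantor sets or cycles of intervals, made in \cite[Theorem~C]{BPP2} (arXiv numbering) and in \cite[Theorem~A]{Pi}, needs an additional hypothesis. This does not contradict the finiteness statements of those papers, and no result of theirs is used above.

Among the non-flat maps in $\cs_m$, $m\ge3$, the largest number of primitive attractors lies between $2^{m-2}$ and $2^m+m+1$. We have not determined its exact value.

\end{document}
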